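# Smallest Pinned Domains in Spinodal Decomposition with Weak Quenched Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the states in which zero-temperature spinodal decomposition can stop when the couplings of the two-dimensional Cahn-Hilliard equation carry quenched disorder of amplitude $A$. Simulations suggested a pinned domain size $A^{-\beta}$ with $\beta\simeq1$, and collective pinning estimates suggest $\beta=4/3$. We prove that, as $A\to0$, the smallest Gibbs-Thomson radius of a stable two-phase state is asymptotic to $R_*=[2\pi/(3DA^2\ln(1/A))]^{1/3}$, where $D$ is an explicit variance of the disorder. The bound is uniform in the system size and is attained by emulsions whose coarsening is arrested for all time. In systems of size polynomial in $1/A$ we also prove a dichotomy. A stable state is either an emulsion of nearly equal discs, or all its walls have coarse-grained curvature $O(R_*^{-2})$. Labyrinths and polydisperse droplet patterns therefore cannot freeze with radii of curvature of order $1/A$.

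## I. Introduction

A binary mixture quenched into its two-phase region coarsens, and in a pure system the domain size grows as $t^{1/3}$ [1]. Quenched impurities pin the domain walls. At positive temperature the walls still creep, and the resulting growth law has been studied for decades [2-4]. At zero temperature growth is expected to stop, and the basic question is the size at which it does so.

Gyure, Harrington, Strilka and Stanley [5] integrated the Cahn-Hilliard equation with random couplings of amplitude $A$ in two dimensions. Their data collapse onto

$$R(t)\simeq A^{-\beta}f(tA^{\gamma}),\qquad \beta\simeq1,\quad\gamma\simeq3. \tag{1.1}$$

Collective pinning theory [6] leads to a different estimate. A wall is rigid up to the Larkin length $A^{-2/3}$ and resists a pressure of order $A^{4/3}$. Equating this to the Laplace pressure gives $\beta=4/3$. Rigorous work has mostly treated single driven interfaces. It includes the existence of pinning [7,8], the threshold for dilute obstacles [9], and homogenization of forced motion [10]. We know of no theorem on the pinned domain size in the conserved model.

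Here we determine the smallest pinned size exactly, including its logarithmic factor and its constant. Its exponent is $2/3$, which is below both earlier values. The reason is that a conserved system has a chemical potential that can cancel the Laplace pressure of equal droplets. The disorder then only has to suppress their Ostwald instability. (Trapped solutes stabilize emulsions in a similar way [11].) We also show that this is the only way for curved domains to freeze below the scale $A^{-4/3}$, up to a logarithm.

The proofs use the stability inequality of Sternberg and Zumbrun [12] and a stress-tensor identity of the kind used by Gui [13]. We control neighboring walls through stability, an idea that Wang and Wei developed for the pure Allen-Cahn equation [14].

Section II defines the model and states the results, Section III proves them, and Section IV compares them with Eq. (1.1) and lists what remains open.

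## II. The Model and its Pinning Lengths

We work on a torus of integer side $L\ge A^{-2}$ and write $\Lambda=\ln(1/A)$. The free energy is

$$F=\int\Big[\tfrac12|\nabla\psi|^2-\tfrac12(1+Aa)\psi^2+\tfrac14(1+Ab)\psi^4\Big]dx .$$

Here $a(x)=\sum_ia_iw(x-i)$ and $b(x)=\sum_ib_iw(x-i)$, with $i$ running over the integer lattice. The $a_i,b_i$ are independent and uniform on $[-\frac12,\frac12]$. The function $w\not\equiv0$ is smooth, radial and compactly supported. This is the continuum form of the model of Ref. [5]. At zero temperature

$$\partial_t\psi=\tfrac12\Delta\mu[\psi],\qquad \mu[\psi]=-\Delta\psi+f(\psi)+Ak(x,\psi), \tag{2.1}$$

where from now on $f=W'$ with $W=\frac14(1-\psi^2)^2$, and

$$k=\partial_\psi K,\qquad K=\tfrac12a(1-\psi^2)-\tfrac14b(1-\psi^4).$$

We call $\psi$ a *frozen state* if three conditions hold. The potential $\mu[\psi]$ is a constant $\mu$. The mean of $\psi$ lies in $[-\frac12,\frac12]$, which is inside the spinodal. Finally,

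$$Q(\zeta)=\int|\nabla\zeta|^2+\big(f'(\psi)+A\partial_\psi k\big)\zeta^2\ge0\qquad\text{whenever }\int\zeta=0 .$$

A stationary state that violates the last condition is linearly unstable. By standard convergence and invariant-manifold arguments [15], such states attract only a meager set of initial data, so frozen states are the possible ends of a generic quench. Our theorems do not depend on this remark.

The *walls* are the curves on which $\psi=0$. A flat pure wall has profile $q(z)=\tanh(z/\sqrt2)$ and tension $\sigma=\int q'^2=2\sqrt2/3$. We define the Gibbs-Thomson curvature and radius by

$$\bar\kappa=2\mu/\sigma,\qquad R=1/|\bar\kappa| .$$

A wall at $x$ with normal $n$ feels the potential $AV_0$, where

$$V_j(x,n)=\int_{|z|\le10\Lambda}(n\cdot\nabla_x)^jK(x+zn,q(z))\,dz .$$

Integration by parts gives, for $j\ge1$,

$$V_j=-\int(n\cdot\nabla_x)^{j-1}k\;q'\,dz+O(A^{10}). \tag{2.2}$$

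Let $\bar w(z)=\int w(y,z)\,dy$, $g_1=\bar w*\frac12(1-q^2)$ and $g_2=\bar w*\frac14(1-q^4)$. Define

$$\Phi(y)=\frac1{12}\sum_{i=1,2}\int g_i(z)g_i(z-y)\,dz,\qquad D=\Phi''''(0)=\frac1{12}\sum_{i=1,2}\int (g_i'')^2>0 .$$

The following estimate motivates our result. A droplet of radius $R$ has Ostwald stiffness $-2\pi\sigma/R$. The disorder adds $A\oint V_2\,ds$, whose variance is $2\pi DRA^2$. The sum is positive with probability about $\exp[-\pi\sigma^2/(DA^2R^3)]$, and each droplet can choose among about $R^2$ centers. These two factors balance at

$$R_*=\left(\frac{2\pi}{3DA^2\ln(1/A)}\right)^{1/3}. \tag{2.3}$$

**Theorem 1.** *Fix $0<\delta<1$. With probability tending to one as $A\to0$, uniformly in $L\ge A^{-2}$, the following hold.*

*(a) Every frozen state has $R>(1-\delta)R_*$.*

*(b) For any prescribed $|m|<\frac12$ there is a frozen state with mean $m+o(1)$ and $R=(1+\delta)R_*$. Outside an $O(1)$ neighborhood of a family of disjoint circles of radius $R$, it is positive inside the circles and negative elsewhere. Every solution of Eq. (2.1) that starts in a small $H^2$ neighborhood of this state keeps that pattern for all time.*

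**Theorem 2.** *Fix $\nu\ge2$ and let $A^{-2}\le L\le A^{-\nu}$. There are constants $c,C$ such that, with probability tending to one, every frozen state has the following properties. Along any wall arc of length $\ell\ge R_*$, the tangent turns toward the positive phase by the angle*

$$\bar\kappa\ell+O(\ell/R_*^2). \tag{2.4}$$

*Moreover, one of two alternatives holds.*

*(i) $R\le cR_*^2$. The walls bound disjoint droplets of one phase, and each wall lies within $CR^2/R_*^2$ of a circle of radius $R$.*

*(ii) $R>cR_*^2$. Every arc of length $\ell\ge R_*$ turns by at most $C\ell/R_*^2$. In particular, every droplet has perimeter at least a constant times $R_*^2\asymp A^{-4/3}\Lambda^{-2/3}$.*

## III. Calculations and Results

Constants and $o(1)$ terms are uniform in $L$, in the disorder and in the state. Parts A and B are deterministic.

### A. The walls of a frozen state

Applying the stability condition to $\zeta$ minus its mean gives, for all $\zeta$,

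$$Q(\zeta)\ge-CL^{-2}\|\zeta\|_{1}^2 , \tag{3.1}$$

provided $\psi$ is bounded. It is bounded, because $\min\psi\le\frac12$ and $\max\psi\ge-\frac12$, so the equation at the two extrema bounds first $\mu$ and then $\psi$. Elliptic regularity bounds all derivatives.

As $A\to0$, translates of frozen states therefore converge along subsequences to bounded stable solutions of $\Delta\psi=f(\psi)-\mu$ in the plane. Such a solution is either constant or a strictly monotone function of one Cartesian coordinate [16]. A stable constant has $|\psi|\ge1/\sqrt3$. A monotone solution joins two wells of equal depth, so it has $\mu=0$ and is a translate of $q$.

Since $|\psi|\le\frac12$ somewhere, we conclude that $\mu=o(1)$ and that $\Gamma=\{\psi=0\}$ is nonempty. In any ball of fixed radius about one of its points, $\Gamma$ is a single, nearly straight arc. Hence its reach $\rho$, the largest half-width of an embedded normal tube, tends to infinity. If $z$ is the signed distance to $\Gamma$, then $\varphi=\psi-q(z)$ is uniformly $o(1)$.

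Let $c_\pm=\pm1+O(\mu)$ solve $f(c_\pm)=\mu$. Far from $\Gamma$ we have $\Delta(\psi-c_\pm)=\tilde c\,(\psi-c_\pm)+O(A)$ with $\tilde c$ close to $2$. The maximum principle and interior estimates give

$$|\psi-c_\pm|+|\nabla\psi|+|\nabla^2\psi|\le C\big(e^{-4|z|/3}+A\big). \tag{3.2}$$

Parametrize a wall $\gamma(s)$ by arclength, with tangent $\tau$. Orient it so that $n=J\tau$ points into the positive phase, where $J$ is the rotation by $\pi/2$. Write $\tau'=\kappa n$ and set

$$\varepsilon=|\mu|+A+e^{-7\rho/3},\qquad \rho_1=\tfrac37\ln(1/\varepsilon)-2\le\rho-2 .$$

**Lemma 1.** *We have $|\kappa|\le C\varepsilon$, and $|\varphi|+|\nabla\varphi|\le C\varepsilon e^{|z|}$ for $|z|\le\rho_1-1$.*

*Proof.* In the tube $|z|\le\rho_1$,

$$-\Delta\varphi+f'(q)\varphi=-\frac{\kappa q'}{1-\kappa z}+O(\varepsilon)+o(1)\varphi .$$

Let $E=\max|\kappa|+\sup_{|z|\le\rho_1}e^{-|z|}|\varphi|$, and suppose that $E/\varepsilon\to\infty$ along a sequence. On $|z|=\rho_1$, Eq. (3.2) gives $|\varphi|\le C\varepsilon e^{|z|}$. For a large fixed $M$, the function $e^{|z|}$ is a strict supersolution in $M\le|z|\le\rho_1$. Thus $E\le C(\max|\kappa|+\sup_{|z|\le M}|\varphi|)$.

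Center coordinates at a point of $\Gamma$ where the larger of these two terms is attained. If $y$ is the signed distance to a tangent line of $\Gamma$, then $\psi-q(y)$ is $O(E)$ near the point of tangency. It solves a linear elliptic equation with a smooth $O(\varepsilon)$ source, so its derivatives are $O(E)$. Hence $\kappa'=O(E)$, and $(\varphi,\kappa)/E$ has a nonzero limit satisfying

$$(-\partial_s^2-\partial_z^2+f'(q))\varphi=-\kappa(s)q',\qquad\varphi(s,0)=0,\qquad|\varphi|\le e^{|z|}.$$

Write $\varphi=h(s)q'+\varphi^\perp$ with $\int\varphi^\perp q'\,dz=0$. Then $\varphi^\perp$ solves the homogeneous equation, and it decays exponentially in $|z|$ by the maximum principle. The operator $-\partial_z^2+f'(q)$ is at least $3/2$ on the complement of $q'$. So the bounded function $U(s)=\int(\varphi^\perp)^2dz$ obeys $U''\ge3U$ and must vanish. The condition $\varphi(s,0)=0$ now gives $h=0$, and then $\kappa=0$. This is a contradiction. The gradient bound follows from interior estimates. ∎

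We next describe neighboring walls. Walls do not cross and have curvature $O(\varepsilon)$. Two walls that meet a ball of radius $r=\ln^2(1/\varepsilon)$ therefore make an angle $O(\sqrt{\varepsilon r})$. Inside the ball, $\Gamma$ is within $o(1)$ of a family of parallel lines.

Let $H_\pm(s)$ be the distance from $\gamma(s)$ to the next zero of $\psi$ along $\pm n$. Put

$$Z_0=\sqrt2\ln(1/\varepsilon),\quad Z_\pm=\min(H_\pm/2,Z_0),\quad I_\pm=e^{-2\sqrt2Z_\pm},\quad I=I_++I_- .$$

The function $I$ measures the attraction of the neighbors. The functions $Z_\pm$ have slope $o(1)$, and $I\le C\varepsilon^{6/5}$ because $H_\pm\ge2\rho$.

From now on $z$ is the normal coordinate of the chosen wall, and its *tube* is $-Z_-\le z\le Z_+$. Lemma 1 and Eq. (3.2) give, in the tube,

$$|\varphi|+|\nabla\varphi|\le C\min\{\varepsilon e^{|z|},\,e^{-4|z|/3}+\varepsilon\}\le C\varepsilon^{4/7}. \tag{3.3}$$

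For $Z_+-2\le z\le Z_+$ we claim that

$$c_+-\psi=u_1+u_2+o(\sqrt{I_+})+O(A+\varepsilon^{3/2}),\qquad u_1=2e^{-\sqrt2z},\quad u_2=2e^{-\sqrt2(H_+-z)} . \tag{3.4}$$

The same holds for two derivatives, taken with $H_+$ fixed, and symmetrically on the negative side.

If $H_+>2Z_0$, every term is $O(A+\varepsilon^{3/2})$ by Eq. (3.2). Otherwise, evaluate $u=u_1+u_2$ at the distance $y$ from the tangent line, and put $v=c_+-\psi-u$. In the slab $M<y<H_+-M$, truncated laterally at distance $r/2$, Eq. (3.2) gives

$$(-\Delta+2)v=O\big(e^{-\frac83\min(y,H_+-y)}+\varepsilon^{1/2}u+A\big).$$

On the two faces, $|v|\le(Ce^{-M}+o(1))u$, since $\psi$ is close to the planar profile there. The maximum principle gives $|v|\le(Ce^{-M}+o(1))u+O(A+\varepsilon^2)$ near the normal line. As $M$ is arbitrary, Eq. (3.4) follows. Interior estimates give the derivatives.

### B. Force balance and stability

Call a length $\ell\ge1$ *admissible* if $\ell\le C\min(1/\varepsilon,A^{-2/3})$. For such lengths

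$$\ell^2\big[A^2+\varepsilon^3+A\varepsilon^{4/7}\ln(1/\varepsilon)\big]+A^4\ell^3=o(1). \tag{3.5}$$

For the third term, use $\ell^2\le C\varepsilon^{-0.55}A^{-0.97}$.

Let $p(s)=\tau(s)-\bar\kappa J\gamma(s)$. This vector is constant on a circle of curvature $\bar\kappa$. Write $\nabla\psi=P(\cos\theta,\sin\theta)$ with $P=|\nabla\psi|$, and let

$$B=|\nabla^2\psi|^2-|\nabla P|^2=P^2|\nabla\theta|^2 .$$

**Lemma 2.** *On an arc of admissible length $\ell$,*

$$p(s)-p(0)=\frac A\sigma\int_0^sV_1n+O\Big(\frac1\ell+\int_0^sI\Big). \tag{3.6}$$

*Suppose also that the $2Z_0$-neighborhood of the arc is an embedded normal strip. Let $0\le\eta\le1$ be a Lipschitz function that vanishes at the ends of the arc, or let $\eta\equiv1$ if the arc is a closed wall. Then*

$$\int I\eta^2ds+\int_{-Z_-+1\le z\le Z_+-1}B\eta^2dx\le C\int\eta'^2ds+A\int V_2\eta^2ds+o(1/\ell). \tag{3.7}$$

*Proof.* Consider the stress tensor with the bulk pressure removed,

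$$T=\nabla\psi\otimes\nabla\psi-\big[\tfrac12P^2+W(\psi)-\mu(\psi-\operatorname{sgn}z)\big]\mathrm{Id}.$$

It satisfies $\operatorname{div}T=Ak\nabla\psi-2\mu n\,\delta_\Gamma$. We integrate this over the tube.

On the lateral boundary $T=O(I+\varepsilon^2)$, by Eq. (3.4). On an end segment $\int T\tau\,dz=-\sigma\tau+O(\varepsilon)$, by Eq. (3.3). By Eqs. (2.2) and (3.3), the disorder contributes $-AV_1n+O(A\varepsilon^{4/7}\ln(1/\varepsilon))$ per unit length. Since $\int_0^sn=J(\gamma(s)-\gamma(0))$, Eq. (3.6) follows from Eq. (3.5).

For Eq. (3.7), take $\zeta=\eta P$ in the region $-Z_-+1\le z\le Z_+-1$. Differentiating the stationary equation shows that the integrand of $Q(\zeta)$ there equals

$$P^2|\nabla\eta|^2-B\eta^2-A\eta^2\nabla_xk\cdot\nabla\psi+\tfrac12\operatorname{div}(\eta^2\nabla P^2).$$

The third term integrates across the tube to $\eta^2[AV_2+O(A\varepsilon^{4/7}\ln(1/\varepsilon))]$. By Eq. (3.4), the last term gives the flux $-2\sqrt2(u_1^2-u_2^2)\eta^2$ through $z=Z_+-1$.

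Beyond this line, continue $\zeta$ as its boundary value times $G(z-Z_++1)$. Here $G$ is a fixed compactly supported function with $G(0)=1$ and $\int_0^\infty(G'^2+2G^2)\le\sqrt2+0.1$. Since $f'(\psi)\le2+o(1)$, the continuation costs at most $2(\sqrt2+0.1)(u_1-u_2)^2\eta^2$ per unit length. The errors in the flux and in this cost are $o(I_+)\eta^2+O(\eta'^2+A^2+\varepsilon^3)$.

If $H_+\le2Z_0$, then $u_1=2e^{\sqrt2}\sqrt{I_+}$ and $u_2=2e^{-\sqrt2}\sqrt{I_+}$ on this line. The flux and the cost add up to

$$\big[-4\sqrt2\,u_2(u_1-u_2)+0.2(u_1-u_2)^2\big]\eta^2\le-2I_+\eta^2 .$$

If $H_+>2Z_0$, these terms and $I_+$ are all $O(\varepsilon^3)$. The negative side is treated in the same way. Finally $\|\zeta\|_1\le C\ell$, so Eqs. (3.1) and (3.5) give Eq. (3.7). ∎

Lemma 2 already keeps the walls apart:

$$\varepsilon\le C(|\mu|+A^{0.7}). \tag{3.8}$$

This is immediate if $\rho\ge Z_0-1$. Otherwise $|\kappa|\rho=o(1)$, so the reach is attained at two points of $\Gamma$ with a common normal, a distance $2\rho$ apart. Near them the gap is at most $2\rho+C\varepsilon s^2$. Apply Eq. (3.7) with $\ell=\min(c/\varepsilon,10A^{-1/2})$ and $|V_2|\le C$. This gives

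$$\varepsilon^{-1/2}e^{-2\sqrt2\rho}\le C(\varepsilon+A^{1/2}).$$

With $\vartheta=7/(6\sqrt2)$ we obtain $e^{-7\rho/3}\le C\varepsilon^{3\vartheta/2}+C(\varepsilon A)^{\vartheta/2}$. Since $3\vartheta/2>1$ and $\vartheta/(2-\vartheta)>0.7$, Eq. (3.8) follows.

### C. The disorder along a wall

The integral of $V_j$ along a fixed circular arc is a linear combination of the couplings. Its coefficients decay exponentially with the distance from the arc. The uniform law satisfies $\langle e^{ta_i}\rangle\le e^{t^2/24}$, so any such combination $X$ obeys

$$\Pr(X\ge t)\le\exp(-t^2/2\operatorname{Var}X). \tag{3.9}$$

On a circle $\gamma_0$ of large radius $r$ with inward normal $n$, for $s\le s'\le2\pi r$ and $|y|\le1$,

$$\operatorname{Cov}\Big(\int_0^sV_j(\gamma_0+yn,n),\int_0^{s'}V_2(\gamma_0,n)\Big)=s\,\Phi^{(j+2)}(y)+o(r). \tag{3.10}$$

Indeed, consider a site at inward distance $d$ from the circle, away from the ends of the arc. To leading order its two couplings enter $\int V_0(\gamma_0+yn,n)$ with coefficients $g_1(d-y)$ and $-g_2(d-y)$. The sum over sites may be replaced by an integral, because long circular arcs equidistribute modulo $\mathbb Z^2$. This follows from van der Corput's bound $\int e^{2\pi i\,l\cdot\gamma_0}ds=O(\sqrt r)$ for integer vectors $l\ne0$.

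Divide the torus into boxes of side about $R_*$. Let $\mathcal V$ stand for $V_1n$, $V_2$, or their gradients in $x$. Call a box *good* if

$$\Big|\int_{\gamma_0}\mathcal V\Big|\le C_1\sqrt{(1+s)\Lambda} \tag{3.11}$$

for every circular or straight arc $\gamma_0$ that starts within $100R_*$ of the box and has length $s\le R_*$, curvature at most $1$ and total turning at most $2\pi$. Apply Eq. (3.9) on a net of mesh $A^{10}$ in the parameters of the arc. For $C_1=C_1(\nu)$, a box is then bad with probability at most $A^{2\nu+1}$. In Theorem 1 we take $\nu=2$.

A wall depends on the disorder, so we must extend Eq. (3.11) to curves $\gamma=\gamma_0+e$. Let $Y(s,y)=\int_0^s\mathcal V(\gamma_0+y,n_0)$, where $n_0$ is the normal of $\gamma_0$. The chain rule gives

$$\int_0^s\mathcal V(\gamma_0+e,n_0)=Y(s,e(s))-\int_0^s\nabla_yY(t,e(t))\cdot e'(t)\,dt . \tag{3.12}$$

Replacing $n_0$ by the true normal costs $O(\int|e'|)$. Near a good box, for $s\le\ell$ and $\ell\ge1$, we therefore have

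$$\Big|\int_0^sV_1n\Big|+\Big|\int_0^sV_2\Big|\le C\sqrt{\ell\Lambda}\,\big(1+\ell\sup|e'|\big). \tag{3.13}$$

We take for $\gamma_0$ the circle of curvature $\bar\kappa$ with the same initial point and tangent as the wall. Then $e'-\bar\kappa Je=p(s)-p(0)$ and $e(0)=0$, so

$$|e|\le|s|\sup|p-p(0)|,\qquad|e'|\le(1+|\bar\kappa s|)\sup|p-p(0)| . \tag{3.14}$$

**Lemma 3.** *Let $\ell_1=c\min(1/\varepsilon,R_*)$ with $c$ small. If $\gamma(0)$ lies in a good box, then for $|s|\le40R_*$*

$$|p(s)-p(0)|\le C(1+|s|/\ell_1)/\ell_1 . \tag{3.15}$$

*If all boxes are good, this holds for all $s$.*

*Proof.* We show by doubling $\ell$ that $\int I\le C_2/\ell$ on all arcs of length $\ell$. This is trivial for $1\le\ell<2$. Assume it for some $\ell\le\ell_1/6$, and consider an arc of length $6\ell$. Put $\Xi=\ell\sup|e'|$ and $\xi=A\Lambda^{1/2}\ell_1^{3/2}\le Cc^{3/2}$. Equations (3.6), (3.13) and (3.14) give

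$$\Xi\le C(1+C_2)+C\xi(1+\Xi).$$

For small $c$ this yields $\Xi\le C(1+C_2)$.

The arc turns by less than one radian, so Eq. (3.7) applies. Let $\eta$ equal $1$ on the middle third and be linear on the other two. By Eq. (3.13) and an integration by parts, the middle third satisfies

$$\int I\le\big[C+C\xi(1+C_2)\big]/\ell\le C_2/(2\ell),$$

if $C_2$ is large and $c$ is small. This is the claim at length $2\ell$.

Each step loses a length $2\ell$ at either end of the stretch of wall considered, and the total loss is less than $R_*$. Choose the initial length so that the last step has $6\ell=\ell_1$. That step gives $|p-p(0)|\le C/\ell_1$ on arcs of length $\ell_1$. Adding these increments proves Eq. (3.15). ∎

### D. Proof of Theorem 1(a)

Suppose that $R\le(1-\delta)R_*$. By the symmetry $\psi\to-\psi$ we may take $\mu>0$. Equation (3.8) gives $\ell_1\asymp R$.

Consider a wall that meets a good box. By Eqs. (3.14) and (3.15),

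$$|e|\le C,\qquad|e'|\le C/R\qquad\text{for }|s|\le4\pi R .$$

After one turn the wall returns to within a bounded distance of its starting point. Since $\rho\to\infty$, it closes, with length $2\pi R+O(1)$.

Use Eq. (3.7) with $\eta\equiv1$. On each parallel curve at bounded distance $z$, we have $P=q'(z)+o(1)$ and $\theta$ winds once. The Cauchy-Schwarz inequality gives $\int B\ge(2\pi\sigma-o(1))/R$. Therefore

$$\oint V_2\,ds\ge\frac{1-o(1)}{1-\delta}\,t_*,\qquad t_*=\frac{2\pi\sigma}{AR_*}. \tag{3.16}$$

By Eq. (2.3), $t_*^2/(4\pi DR_*)=\frac43\Lambda$.

We now replace the wall by one of finitely many deterministic curves. Round $R$ to an integer $r$ and the center of $\gamma_0$ to a lattice point. As a function of the polar angle, $e$ remains bounded and Lipschitz, with uniform constants. Cut the circle into $S$ equal sectors. In each one, replace $e$ by a nearby constant from a grid of mesh $1/S$. By Eqs. (3.11) and (3.12), this changes the integral by at most $C\sqrt{R_*\Lambda/S}$.

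Fix $S$ large in terms of $\delta$. The resulting broken circle then has $\int V_2\ge(1+\delta/2)t_*$. For a given center and radius there are only $C_\delta$ broken circles. By Eq. (3.10), each integral has variance at most $(1+o(1))2\pi DR_*$. By Eq. (3.9), it reaches $(1+\delta/2)t_*$ with probability at most $A^{4(1+\delta)/3}$.

A box contains at most $A^{-4/3}$ lattice points. For fixed $r$, it therefore contains the center of such a broken circle with probability at most $A^\delta$. These events have a bounded range of dependence, measured in boxes, and there are at least $A^{-8/3}$ boxes. By Chebyshev's inequality, the fraction of such boxes exceeds $A^\delta+A^{1/2}$ with probability $O(A^{5/3})$. A union bound covers all $r\le R_*$. So, with probability tending to one, the walls that meet good boxes enclose an area $o(L^2)$, together with their $R_*$-neighborhoods.

Every other wall lies in a connected cluster of bad boxes. Badness also has a bounded range of dependence, so a given box lies in a cluster of at least $j$ boxes with probability at most $(CA^{1/C})^j$. With probability tending to one, no cluster has diameter $L/4$, and squares circumscribed about the slightly enlarged clusters cover an area $o(L^2)$.

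All walls are thus contractible, and their common exterior is connected and has area $(1-o(1))L^2$. There $\psi$ has one sign, and it is close to $\pm1$ outside a further area $o(L^2)$. The mean of $\psi$ is then $\pm1+o(1)$, which contradicts the definition of a frozen state. ∎

### E. Proof of Theorem 2

With probability tending to one, all boxes are good. Theorem 1(a) and Eq. (3.8) give $\ell_1\asymp R_*$. By Eqs. (3.14) and (3.15), an arc of length at most $\ell_1$ turns by $\bar\kappa$ times its length, up to $O(1/R_*)$. Summing proves Eq. (2.4), and (ii) follows.

For (i), take $\mu>0$ and let $\omega=R/R_*^2\le c$. The same two equations give $|e|\le C\omega R$ and $|e'|\le C\omega$ for $|s|\le4\pi R$. Each wall is thus a radial graph inside a thin annulus for more than three turns.

Suppose that it does not close after one turn. Two successive strands both have the positive phase on their inner side. A radial segment between them must therefore meet a third strand whose normal $n$ has a nonnegative outward component. That strand follows a circle of radius $R$ whose center is at least $R$ away from the center of the annulus. It leaves the annulus within a distance $O(\sqrt\omega R)$, so it crosses one of the first two strands. This is impossible.

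Hence every wall closes and has the positive phase just inside it. Nested walls would need opposite orientations, so the droplets are disjoint. ∎

### F. Proof of Theorem 1(b)

Put $R=(1+\delta)R_*$ and $\mu=\sigma/(2R)$. Constants may now depend on $\delta$. We find traps for droplets, and then build barriers around them.

*Traps.* For a lattice point $x$, let $\gamma_0$ be the circle of radius $R$ about $x$ and let $X_x=\oint V_2$. Put $\lambda=t_*/(2\pi DR)\asymp\sqrt{\Lambda/R}$, so that

$$A\lambda D=(1+\delta)\sigma/R^2 .$$

Tilt the law of the couplings by $e^{\lambda X_x}$. They remain independent and bounded. By Eq. (3.10), the tilted mean of $\int_0^sV_j(\gamma_0+yn,n)$ is $\lambda s\Phi^{(j+2)}(y)+o(\lambda R)$.

The centered integrals have sub-Gaussian increments of size $C(|s-s'|^{1/2}+\sqrt R|y-y'|)$. By Dudley's bound their supremum is $O(\sqrt R)=o(\lambda R)$ in mean. So with tilted probability $1-o(1)$,

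$$\int_0^sV_j(\gamma_0+yn,n)=\lambda s\,\Phi^{(j+2)}(y)+o(\lambda R)\qquad(j=1,2;\ s\le2\pi R;\ |y|\le1). \tag{3.17}$$

We fix such an $o(\lambda R)$ bound and call $x$ a *trap* if Eq. (3.17) holds.

Let $\Theta_x$ be $e^{\lambda X_x}/\langle e^{\lambda X_x}\rangle$ times the indicator that $x$ is a trap. Then $\langle\Theta_x\rangle=1-o(1)$. On a trap $X_x=(1+o(1))t_*$, so

$$\Theta_x\le A^{-4/(3(1+\delta))-o(1)} .$$

Let $x$ range over a grid of spacing about $R^{\delta_1}$ in a square of side $R^{1-\delta_1}$. For small $\delta_1$, the number of grid points, about $R^{2-4\delta_1}$, is much larger than this bound.

Two of the circles stay close over a length $O(R^{1-\delta_1})$. If $l_i,l_i'$ are the coefficients of the couplings in $X_x,X_{x'}$, then $\sum|l_il_i'|\le CR^{1-\delta_1}$. The logarithm of the moment generating function of a coupling has bounded second derivative. Hence, for $x\ne x'$,

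$$\langle\Theta_x\Theta_{x'}\rangle\le\exp\Big(C\lambda^2\sum|l_il_i'|\Big)=1+o(1).$$

The variance of $\sum\Theta_x$ is thus small compared with its squared mean. The square contains a trap with probability $1-o(1)$.

Tile the torus by square cells in which a disc of radius $R$ occupies the fraction $(1+m)/2+o(1)$. This is less than $3/4<\pi/4$, so the cells have side at least $2.04R$. By Markov's inequality, with probability tending to one a fraction $1-o(1)$ of the cells have a trap within $R^{1-\delta_1}$ of their center. Choose one trap in each such cell. The circles are then at least $cR$ apart.

*Barrier curves.* Around a trap, set $\Omega=(1+\delta)\sigma/R^2$ and write

$$AV_1(\gamma_0+yn,n)=\Omega y+v(s,y).$$

We have $\Phi'''(y)=Dy+O(y^3)$ and $\Phi''''(y)=D+O(y^2)$. By Eq. (3.17), the primitives in $s$ of $v$ and $\partial_yv$ are bounded by $(C|y|^3+o(1))/R$ and $(Cy^2+o(1))/R$.

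For $y=\pm y_0$, with $y_0$ small, we seek a periodic solution of

$$\sigma g''-\Omega g=v(s,y+g),\qquad|g|+R|g'|\le y_0^2 .$$

For any $g$ in this set, the chain rule (3.12) bounds the primitive of the right side by $Cy_0^3/R$. Inverting the left side then gives a function with $|g|+R|g'|\le Cy_0^3\le y_0^2$. Schauder's fixed point theorem provides a solution. Its second and higher derivatives are $O(A)$.

The curve $\gamma_0+hn$ with $h=y+g$ has curvature $\kappa=1/R+h/R^2+h''+O(A/R)$. Its force imbalance is

$$N:=\sigma\kappa-2\mu-AV_1=\frac{\sigma}{R^2}(g-\delta y)+O(A/R). \tag{3.18}$$

Take $y_0<\delta/2$, and note that $A/R=o(R^{-2})$. Then $N\ge cR^{-2}$ on the outer curve $y=-y_0$, and $N\le-cR^{-2}$ on the inner curve $y=y_0$.

*Barrier fields.* Use normal coordinates $(s,z)$ for one of these curves, and let $\mathcal L=-\partial_s^2-\partial_z^2+f'(q)$. We use the standard linear theory on a cylinder [17]. If a source is bounded in $C^1$ and orthogonal to $q'$ for every $s$, then $\mathcal L$ can be inverted on it, with a $C^2$ bound independent of the circumference. Solve

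$$\mathcal L\chi=\mu+N/2-\kappa q'-Ak(x,q),$$

with $k$ cut off near $|z|=10\Lambda$. The orthogonality condition is the definition of $N$, up to a negligible $O(A^{10})$.

We have $\chi=\bar\kappa q_1(z)+O(A)$ in $C^2$, where $q_1$ is the even bounded solution of $\mathcal Lq_1=\sigma/2-q'$. The function $zq'+q_1'+3qq_1^2$ is odd, so there is a bounded $q_2(z)$ with

$$\mathcal Lq_2=-(zq'+q_1'+3qq_1^2).$$

Substituting $\Psi=q+\chi+\bar\kappa^2q_2$ into Eq. (2.1) gives, for $|z|\le7\Lambda$,

$$\mu[\Psi]=\mu+N/2+O(\Lambda A/R)=\mu+N/2+o(R^{-2}).$$

Away from the curves we use the solutions near $+1$ and $-1$ of $\mu[\psi_b]=\mu+R^{-2}$ for the outer barrier, and of $\mu[\psi_b]=\mu-R^{-2}$ for the inner one. They exist by the implicit function theorem. The maximum principle in $2\Lambda\le|z|\le7\Lambda$ and interior estimates show that $\Psi-\psi_b=O(R^{-2})$ in $C^1$ for $4\Lambda\le|z|\le5\Lambda$. Interpolating across this zone adds an error $O(R^{-2}/\Lambda)$.

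Doing this at all chosen traps gives fields $\Psi^\pm$ on the torus with

$$\mu[\Psi^-]<\mu<\mu[\Psi^+].$$

Near the curves $\Psi^-<\Psi^+$, because the two profiles are displaced by at least $y_0$. Elsewhere both fields are close to the same well, and the maximum principle gives the same order.

*The frozen state.* Minimize $F-\mu\int\psi$ over $\Psi^-\le\psi\le\Psi^+$. Every minimizer solves $\mu[\psi]=\mu$ [18], and it lies strictly between the barriers because they are strict. Hence $Q\ge0$. The barriers force the stated sign pattern and the mean $m+o(1)$.

It remains to prove arrest. Suppose that initial data converging in $H^2$ to a minimizer produced solutions that touch a barrier. The functional $F-\mu\int\psi$ decreases under Eq. (2.1), so the states at first contact form a minimizing sequence. They are bounded in $H^2$ by the usual uniform-in-time estimate for the Cahn-Hilliard equation. A subsequence converges uniformly to a minimizer that touches a barrier, which is impossible. ∎

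## IV. Discussion

Weak disorder produces two lengths in the conserved model. The first, $R_*\asymp A^{-2/3}\Lambda^{-1/3}$, is the exact lower limit of the Gibbs-Thomson radius of a frozen state. Equivalently, the largest chemical potential that can survive coarsening is $(1+o(1))\sigma/(2R_*)$. The Larkin length is known as a correlation length along a wall [6]. Theorem 1 shows that, reduced by a logarithm, it is also a domain size.

The second length is $R_*^2$. By Theorem 2, a frozen state falls under alternative (ii) if it contains droplets of both phases, two droplets whose radii differ by a factor of two, or a wall that winds around the system. Its coarse-grained radii of curvature are then at least of order $A^{-4/3}\Lambda^{-2/3}$. This proves the lower bound in the collective pinning estimate, up to a logarithm.

These results exclude $\beta=1$ as the weak-disorder law for labyrinthine or polydisperse patterns. A frozen state with structure on the scale $1/A$ must take one of two special forms. It is either an emulsion with relative size spread $O(A^{1/3}\Lambda^{2/3})$, or its walls are asymptotically straight on that scale. There is no conflict with the data of Ref. [5], which cover $0.25\le A\le0.45$ on a lattice, but the fitted exponent cannot be extrapolated to $A\to0$ for such patterns. The relation $A\sim c^{1/d}$ proposed there between amplitude and impurity concentration rests on $\beta=1$, so it loses this support at weak disorder.

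Several questions remain open. We have proved arrest for an open set of initial data, but not for a quench from random data. We have not proved that such a quench stops by the scale $A^{-4/3}$, and we do not determine $\gamma$ or the scaling function in Eq. (1.1). Our lengths are radii of curvature, so we do not exclude closely spaced parallel walls, for which the structure factor would give a smaller size. Positive temperature is not treated.

The difference between the two lengths suggests a test in simulations or in weakly disordered gels. Ripening should stop at a much smaller radius in a suitably placed monodisperse emulsion than in a polydisperse one, and the ratio of the two radii should grow as the disorder is reduced.
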